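\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\E}[1]{Eq.~(\ref{#1})}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Critical exponents for the number of degrees of freedom\\ in Nikolaevskii turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously how the dimension of the attractor of the one-dimensional Nikolaevskii equation depends on the system size $L$ and on the distance $\epsilon$ from onset. First, we derive an a priori estimate that is uniform in $L$. Then, by splitting a phase field off each tangent vector, we bound the growth of phase-space volumes. Next, we deduce that the dimension of the global attractor is at most of order $L\epsilon^{3/8}$, and that the sum of the positive Lyapunov exponents is at most of order $L\epsilon^{9/8}$. For stationary states of amplitude $\epsilon^{\alpha}$, the exponents $3/8$ and $9/8$ are replaced by $\nu=\min\{1/2,(1+4\alpha)/8\}$ and $3\nu$. Finally, we prove that all these bounds are attained. The observed value $\alpha=3/4$ is thus exactly the threshold from which the length $\epsilon^{-1/2}$ controls the number of degrees of freedom.
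\end{abstract}

\maketitle

When a uniform state loses stability at a finite wavenumber, as in Turing's mechanism \cite{Tur}, one expects a steady pattern with about one slow degree of freedom per length $\epsilon^{-1/2}$, where $\epsilon$ is the distance from onset. A neutral long-wave mode can change this picture. The standard example is the Nikolaevskii equation,
\begin{equation}
\partial_t\psi=-\partial_x^2[\epsilon-(1+\partial_x^2)^2]\psi-(\partial_x\psi)^2, \label{nik}
\end{equation}
which arises in seismology \cite{Nik} and as a phase equation for oscillatory reaction-diffusion systems \cite{Tan04}. Its rolls are unstable, and chaos is observed directly at onset \cite{TV,TT}. Matthews and Cox predicted that the turbulent amplitude scales as $\epsilon^{3/4}$ \cite{MC}. Tanaka found numerically that the power spectrum is extensive, that the amplitude follows this law, and that the spectral peak has width $\epsilon^{1/2}$ \cite{Tan05}. Wittenberg and Poon confirmed the exponent $3/4$ down to $\epsilon=10^{-5}$ and reported an anomalous exponent for the long waves \cite{WP}. In this paper, we prove extensivity and obtain exact critical exponents for the dimension and for the sum of the positive Lyapunov exponents. We also show how they are tied to the amplitude exponent.

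We use $v=2\partial_x\psi$, which is $L$-periodic, has zero mean, and satisfies
\begin{equation}
v_t+vv_x=\cL v,\qquad \cL=\partial^2(1+\partial^2)^2-\epsilon\partial^2, \label{v}
\end{equation}
with $\partial=\partial_x$. The symbol of $\cL$ is $\sigma(q)=q^2[\epsilon-(1-q^2)^2]$. The phase space is $L^2$, with $\|u\|^2=\int_0^L|u|^2dx$. As for the Kuramoto-Sivashinsky (KS) equation \cite{Tem}, solutions exist globally, are smooth for $t>0$, and depend smoothly on their data. We denote the global attractor by $\cA$. A stationary state is an ergodic invariant probability measure $\mu$ on $\cA$, and $\langle\;\rangle$ is the average over $x$ and $\mu$. We write $\lambda_1\ge\lambda_2\ge\cdots$ for its Lyapunov exponents, $D(\mu)$ for its Kaplan-Yorke dimension, and $H(\mu)$ for the sum of the positive $\lambda_j$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

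\medskip\noindent
{\bf Theorem.} {\em There are $\epsilon_0,C_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$ and $L\ge C_0\epsilon^{-1/2}$.

{\rm (I)} The Hausdorff and fractal dimensions of $\cA$ and the Lyapunov exponents satisfy
\begin{equation}
cL\epsilon^{3/8}\le\dim_H\cA\le\dim_F\cA\le CL\epsilon^{3/8},\qquad
cL\epsilon^{9/8}\le\sup_\mu H(\mu)\le CL\epsilon^{9/8}.
\end{equation}

{\rm (II)} Let $\epsilon^{3/4}\le a\le\epsilon^{1/2}$ and $\kappa=\epsilon^{1/8}a^{1/2}$. Every stationary state with $\langle v^4\rangle\le a^4$ satisfies
\begin{equation}
D(\mu)\le CL\kappa,\qquad H(\mu)\le CL\kappa^3 .
\end{equation}
If $L\ge C_0\epsilon^{1/2}a^{-2}$, one such state has $D(\mu)\ge cL\kappa$ and $H(\mu)\ge cL\kappa^3$.}
\medskip

Extensivity of the Lyapunov dimension and of the entropy was observed numerically in Ref.~\cite{Xi}. However, that work used $\epsilon=0.2$ and $0.5$, where the chaos is of KS type \cite{Tan05}. On the rigorous side, Wittenberg obtained an absorbing ball with optimal parameter dependence, but its size is not extensive \cite{Wit}. We know of no earlier proof of a dimension bound linear in $L$ for \E{nik}, and of no earlier determination of its exponent in $\epsilon$. The main new result is the pair of upper bounds. The lower bounds come from a sideband instability that is known from formal asymptotics \cite{TV,MC,CM}, and that we justify below.

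First, we derive an a priori estimate that is uniform in $L$. Let $\chi$ be smooth and even, with $0\le\chi\le1$, $\chi=1$ for $|q|\le1/10$, and $\chi=0$ for $|q|\ge1/5$. Let $P_0$ and $P_{\pm1}$ be the Fourier multipliers with symbols $\chi(q)$ and $\chi(q\mp1)$. Let $P_2$ have a smooth symbol that equals $1$ on $[8/5,12/5]$ and vanishes outside $[3/2,5/2]$. Each $P_j$ is convolution on the real line with a rapidly decreasing kernel $G_j$. We define
\begin{gather*}
w=P_0v,\quad A=P_1v,\quad B=P_2v,\quad U=A+\bar A,\quad h=v-w-U,\\
g=v_x,\quad \rho=g-U_x,\quad r=(1+\partial^2)g,\\
\ell=\min\{1,|A|\},\quad m=\ell|A|,\quad s^2=\|r\|^2+\|m\|^2+\epsilon^2\|g\|^2 .
\end{gather*}
A multiplier whose symbol is bounded by $C|q-q^3|$ maps $v$ to a function of norm at most $C\|r\|$. This applies to
\begin{equation}
w_x,\quad h,\quad \rho,\quad \rho_x,\quad B,\quad \cL B,\quad A_x-iA,\quad A_{xx}+A. \label{list}
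\end{equation}
We call a function {\em small} if its norm is at most $Cs$. We call it {\em moderate} if its modulus is at most $C\ell$ plus a small function. The functions in (\ref{list}) are small, and so are $\epsilon g$, $\cL A$, and $\ell^2\le m$. Since $|A|\le\ell+m$, the functions $U+h$, $U_x$, $g$, and $g_x$ are moderate. In particular,
\begin{equation}
\|g\|^2\le C(\|\ell\|^2+s^2). \label{g}
\end{equation}
The field $w$ need not be small. It will enter only through transport terms and through the commutators
\begin{equation}
[P_j,w]u\,(x)=\int_{\mathbb R} G_j(\xi)\,\{w(x-\xi)-w(x)\}\,u(x-\xi)\,d\xi, \label{comm}
\end{equation}
in which the factor in braces has norm at most $|\xi|\,\|w_x\|$.

We have $vv_x=wg+UU_x+U\rho+hg$. The Fourier supports give $P_1(UU_x)=0$ and $P_2(UU_x)=AA_x$. Therefore
\begin{equation}
A_t+wA_x=\cL A+E_1,\qquad B_t+wB_x=\cL B-iA^2+E_2, \label{AB}
\end{equation}
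where
\begin{align*}
E_1&=-[P_1,w]g-P_1(U\rho+hg),\\
E_2&=-[P_2,w]g-P_2(U\rho+hg)-A(A_x-iA).
\end{align*}
Each term of $E_j$ is a product $V(x)u(x-\xi)$, or a superposition of such products with a rapidly decreasing weight in $\xi$. Here $\|V\|\le C(1+|\xi|)\|r\|$, and $u$ is one of $A$, $U$, $g$, so that $|u|$ is at most $2|A|$ plus a small function. By comparing $|A(x)|$ with $|A(x')|$ one sees that $\ell(x)|A(x')|\le m(x)+m(x')$. Hence $\ell(x)u(x-\xi)$ is small, uniformly in $\xi$, and
\begin{equation}
\int\ell\,|E_j|\,dx\le C\|r\|\,s. \label{Ej}
\end{equation}

The term $-iA^2$ in \E{AB} transfers energy to the damped second harmonic. To exploit it, we use a Galilean-invariant functional whose time derivative is coercive, an idea used for the KS equation in Ref.~\cite{GJO}. Our functional is
\[
\Phi(A,B)={\rm Re}(i\bar A^2B)/I,\qquad I=1+|A|^2+|B|^2 .
\]
Direct differentiation gives
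\[
|\Phi|\le|B|,\qquad |\nabla_A\Phi|\le C\min\{\ell,|B|\},\qquad |\nabla_B\Phi|\le C\ell^2 .
\]
The derivative of $\Phi$ with respect to $B$ in the direction $-iA^2$ equals
\[
\frac{|A|^4}{I}-2\Phi^2\ \ge\ \frac{|A|^4}{1+|A|^2}-3|B|^2\ \ge\ \frac{m^2}{2}-3|B|^2 .
\]
The transport terms in \E{AB} contribute $\int w_x\Phi\,dx$ to the derivative of $\int\Phi\,dx$. With (\ref{list}) and \E{Ej}, it follows that
\begin{equation}
\frac{d}{dt}\int\Phi\,dx\ge\frac12\|m\|^2-C\|r\|\,s .
\end{equation}
We combine this with the energy identity
\begin{equation}
\frac12\frac{d}{dt}\|v\|^2=\epsilon\|g\|^2-\|r\|^2 . \label{energy}
\end{equation}
Put $\cE=\frac12\|v\|^2-\eta\int\Phi\,dx$, with a sufficiently small absolute constant $\eta>0$. Young's inequality gives $\dot\cE\le2\epsilon\|g\|^2-c(\|r\|^2+\|m\|^2)$. For small $\epsilon$, \E{g} then yields
\begin{equation}
\dot\cE+c\,s^2+\epsilon\|g\|^2\le C\epsilon\|\ell\|^2 . \label{key}
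\end{equation}
We have $\ell\le1$, $\|g\|\ge2\pi\|v\|/L$, and $|\int\Phi\,dx|\le CL^{1/2}\|v\|$. Thus \E{key} provides an absorbing ball. By parabolic smoothing, $\cA$ exists, is compact, and is bounded in every Sobolev space. Moreover, $\|\ell\|^2\le L^{1/2}\|\ell^2\|\le L^{1/2}s$, so that $\dot\cE+cs^2\le C\epsilon^2L$. Consequently,
\begin{equation}
\limsup_{t\to\infty}\ \sup_{v(0)\in\cA}\frac1t\int_0^ts^2\,dt'\le C\epsilon^2L . \label{unif}
\end{equation}
If a stationary state has $\langle v^4\rangle\le a^4$, then $\langle\ell^4\rangle\le\langle|A|^4\rangle\le Ca^4$, because $G_1$ is integrable. Averaging \E{key}, we obtain
\begin{equation}
\int\|\ell^2\|^2d\mu\le Ca^4L,\qquad \int s^2d\mu\le C\epsilon a^2L . \label{mom}
\end{equation}

Second, we study the tangent equation
\begin{equation}
z_t+(vz)_x=\cL z \label{tan}
\end{equation}
along a trajectory in $\cA$. The usual $L^2$ estimate contains $\int gz^2dx$, which couples the long waves to the pattern with a strength of order $\epsilon^{1/2}$. This is too large for our purpose. The stability theory of rolls \cite{TV,MC,CM} suggests that growth requires three successive steps:
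1.~A long wave shifts the phase of the pattern.
2.~A phase gradient changes the amplitude.
3.~An amplitude gradient drives the long wave.
We build this cycle into a norm, for an arbitrary trajectory. Splitting off a phase is a standard device in the stability theory of periodic waves \cite{JNRZ}, and trajectory-dependent norms were used for dimension estimates in Ref.~\cite{Ghi}.

Fix $a$ and $\kappa$ as in (II), and put $R=\kappa/a$. Then
\begin{equation}
\epsilon^{1/2}\le\kappa\le1,\qquad L\kappa\ge1,\qquad 1\le R\le\frac1{R\kappa}. \label{par}
\end{equation}
The last inequality is equivalent to $a\ge\epsilon^{3/4}$. Let $\tau=\tanh U$ and $b=v-\tau$. Since $|\tau|\le\min\{1,2\ell\}$, the function $\tau U_x$ is small. So are
\[
b_x=\rho+\tau^2U_x,\qquad \tau\rho,\qquad \ln\cosh U\le2m .
\]
Given a smooth solution $z$ of \E{tan}, we write
\begin{equation}
z=\phi g+y,\qquad \theta=\phi_x,\qquad f=P_0y,
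\end{equation}
where $\phi$ solves the linear parabolic problem
\begin{equation}
\phi_t+b\phi_x=4\phi_{xx}+\partial^6\phi-P_0(z-\phi g),\qquad \phi|_{t=0}=0 . \label{phi}
\end{equation}
The translation mode $g$ is an exact solution of \E{tan}. Using this fact, we find
\begin{gather}
\theta_t+(b\theta)_x=4\theta_{xx}+\partial^6\theta-f_x, \label{theta}\\
y_t+(vy)_x=\cL y+gf+J, \label{y}
\end{gather}
with
\[
J=\cL(\phi g)-\phi\cL g-g(4\phi_{xx}+\partial^6\phi)-\tau g\theta .
\]
By the Leibniz rule and $g_{xx}=r-g$,
\begin{align*}
J={}&\theta(6r_{xxx}+2r_x)+\theta_x(15r_{xx}-3r)+20\theta_{xx}r_x+15\theta_{xxx}r\\
&-\epsilon(2\theta g_x+\theta_xg)-\tau g\theta-12\theta_{xx}g_x-13\theta_{xxx}g+6g_x\partial^4\theta .
\end{align*}
The coefficient $4$ in \E{phi} was chosen to remove a term $4\theta_xg$. Since $\tau g=\partial\ln\cosh U+\tau\rho$, we can write
\begin{equation}
J=J_1+J_2-\tau\rho\theta,\qquad J_2=-12\theta_{xx}g_x-13\theta_{xxx}g+6g_x\partial^4\theta . \label{J}
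\end{equation}
Here $J_1$ is a finite sum of terms
\begin{equation}
\partial^j(V\partial^i\theta),\qquad V\ \hbox{small},\qquad 1\le i+j\le3, \label{J1}
\end{equation}
with $V$ a constant multiple of $r$, $\epsilon g$, or $\ln\cosh U$. These are obtained by moving all derivatives off $V$.

We set $Y=y/R$ and $F=P_0f$, denote the mean of $\phi$ by $\phi_0$, and let
\[
\|\theta\|_X^2=\kappa^2\|\theta\|^2+\|\theta_x\|^2+\|\partial^3\theta\|^2 .
\]
On pairs $Z=(\phi,y)$ we define two positive quadratic forms,
\begin{align}
N&=\|\theta\|_X^2+\|f\|^2+\|Y\|^2+\gamma^2\phi_0^2,\\
\cD&=\|\theta_x\|_X^2+\|\partial^3\theta\|_X^2+\|f_x\|^2+\|(\partial+\partial^3)Y\|^2+\kappa^2N .
\end{align}
Because $\dot\phi_0=-L^{-1}\int(b\theta+f)dx$ and $b$ is bounded on $\cA$, we can choose $\gamma=\gamma(\epsilon,L,a)>0$ so small that $\gamma^2|\phi_0\dot\phi_0|\le\kappa^2N$. No constant $c$ or $C$ below depends on $\gamma$.

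We also decompose $Y=Y_0+Y_1+Y_2$, with $Y_0=P_0Y$ and $Y_1=(P_1+P_{-1})Y$. The functions $T$ that occur below depend linearly on $Z$ and belong to the following types.
\begin{center}
\begin{tabular}{lll}
\hline\hline
Type\quad & Bound & Functions\\
\hline
(a) & $\|T\|^2\le CN$ & $\kappa\theta$, $\partial^i\theta$ $(1\le i\le3)$, $f$, $F$, $Y$, $Y_0$, $Y_1$, $Y_2$\\
(b) & $\|T\|^2\le C\cD$ & $\partial^i\theta$ $(2\le i\le6)$, $\partial^jF$ $(1\le j\le3)$, $(\partial+\partial^3)Y$, $Y_2$\\
(c) & $\sup T^2\le CN/\kappa$\qquad & $\theta$\\
(d) & $\sup T^2\le C\cD/\kappa$ & $\kappa\theta$, $\partial^i\theta$ $(1\le i\le5)$, $f$, $f_x$, $\partial^jF$ $(j\le3)$,\\
 & & $\partial^jY$ $(j\le2)$, $Y_0$, $Y_1$, $Y_2$\\
\hline\hline
\end{tabular}
\end{center}
Each type is preserved by sums and translations. To check the table, note that $N$ gives the Fourier modes of $\theta$ the weight $M=\kappa^2+q^2+q^6$. The form $\cD$ gives $\theta$, $f$, and $Y$ the weights $M^2$, $\kappa^2+q^2$, and $\kappa^2+(q-q^3)^2$. Rows (a) and (b) follow from Parseval's identity. Rows (c) and (d) follow from the Cauchy-Schwarz inequality and the bound
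\[
\frac1L\sum_{q\in(2\pi/L)\mathbb Z}\frac{1}{\kappa^2+(q-q_0)^2}\le\frac C\kappa ,
\]
which holds for every $q_0$ because $L\kappa\ge1$.

Let $Z_1,\dots,Z_n$ be orthonormal for $N$ and orthogonal for $\cD$. Every $n$-dimensional space of smooth pairs has such a basis. Put $\Sigma=\sum_j\cD(Z_j)$. If $T_1$ and $T_2$ are of types (c) and (b), or of types (d) and (a), then for any function $W$
\begin{equation}
\sum_j\int|W\,T_1(Z_j)\,T_2(Z_j)|\,dx\le C\kappa^{-1/2}\|W\|\,\Sigma^{1/2}. \label{bessel}
\end{equation}
In the first case, Bessel's inequality for $N$ gives $\sum_jT_1(Z_j)^2\le C/\kappa$ at each $x$, while $\sum_j\|T_2(Z_j)\|^2\le C\Sigma$. In the second case, Bessel's inequality for $\cD$ gives $\sum_jT_1(Z_j)^2/\cD(Z_j)\le C/\kappa$, while $\sum_j\cD(Z_j)\|T_2(Z_j)\|^2\le C\Sigma$. In both cases the Cauchy-Schwarz inequality proves \E{bessel}.

Now define
\begin{equation}
\Omega=\frac{s}{R\kappa}+R^2\|\ell^2\| .
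\end{equation}
We call a term {\em harmless} if its modulus, summed over any such basis, is at most $\delta\Sigma+C_\delta\kappa^{-1}\Omega^2$ for every $\delta>0$, with $C_\delta$ depending only on $\delta$. Three rules produce harmless terms.

{\em Rule 1.} The term $\int|WT_1T_2|dx$ is harmless if $T_1,T_2$ are as in \E{bessel} and $\|W\|\le C\Omega$. By \E{par}, $W$ may be $R^2\ell^2$, or $V$, $RV$, or $V/(R\kappa)$ with $V$ small.

{\em Rule 2.} The term $R\int|VT_1T_2|dx$ is harmless if $V$ is moderate, $T_1$ is of both types (b) and (d), and $T_2$ is of both types (a) and (d). Indeed, Rule 1 covers the small part of $V$. For the rest we use $R\ell|T_1T_2|\le\delta T_1^2+\delta^{-1}R^2\ell^2T_2^2$ and apply Rule 1 to the last term.

{\em Rule 3.} The term $\int V^2\theta^2dx$ is harmless if $V$ is small, because $\sum_j\theta(Z_j)^2\le C/\kappa$.

We apply these rules to the three main parts of $N$. Equation~(\ref{theta}) gives
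\[
\frac12\frac{d}{dt}\|\theta\|_X^2=-4\|\theta_x\|_X^2-\|\partial^3\theta\|_X^2+(\theta_x,f)_X
+\int b\,\theta\,(\kappa^2\theta_x-\partial^3\theta-\partial^7\theta)\,dx .
\]
Since $f$ contains only wavenumbers $|q|\le1/5$,
\begin{equation}
(\theta_x,f)_X\le\|\theta_x\|_X^2+\tfrac12\|f_x\|^2+\kappa^2N . \label{cross}
\end{equation}
The factor multiplying $b$ is the $x$ derivative of
\[
\tfrac12(\kappa\theta)^2-\theta\theta_{xx}+\tfrac12\theta_x^2-\theta\partial^6\theta+\theta_x\partial^5\theta-\theta_{xx}\partial^4\theta+\tfrac12(\partial^3\theta)^2 .
\]
The products $\theta\theta_{xx}$ and $\theta\partial^6\theta$ have types (c) and (b), and the other five have types (d) and (a). As $b_x$ is small, the integral is harmless by Rule 1.

For $Y$, \E{y} gives
\[
\frac12\frac{d}{dt}\|Y\|^2=\epsilon\|Y_x\|^2-\|(\partial+\partial^3)Y\|^2
+\frac12\int g\,[Y_0^2-(Y_1+Y_2)^2]\,dx+\frac1R\int YJ\,dx .
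\]
The term $gf$ has canceled the resonant product $gY_0Y_1$; this is the purpose of the phase field. The first term is at most $C\kappa^2N+C\epsilon\|(\partial+\partial^3)Y\|^2$. In the first integral we write $g=U_x+\rho$. The part with $\rho$ is harmless by Rule 1. The Fourier supports give $\int U_xY_0^2dx=\int U_xY_1^2dx=0$. What remains is $-\frac12\int U_xY_2(2Y_1+Y_2)dx$, which is harmless by Rule 2.

In the last integral, a term (\ref{J1}) contributes
\[
\pm\int\frac{V}{R\kappa}\,(\partial^jY)(\kappa\partial^i\theta)\,dx .
\]
For $j\le2$ the two factors have types (d) and (a). The same holds for $\tau\rho\theta$, with $i=j=0$. For $j=3$ we have $i=0$, and we write $\partial^3Y=(\partial+\partial^3)Y-Y_x$. The first part, multiplied by $\theta$, has types (b) and (c), and the second part has just been treated. The contribution of $J_2$ is harmless by Rule 2 with $T_2=Y$.

For $f$, we apply $P_0$ to \E{y} and use
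\[
P_0(vy)=wf+[P_0,w]y+P_0((U+h)y),\qquad \int U_xFf\,dx=0 .
\]
This gives
\begin{align*}
\frac12\frac{d}{dt}\|f\|^2={}&\int f\cL f\,dx+\int\left(\rho Ff-\tfrac12w_xf^2\right)dx+R\int f_x[P_0,w]Y\,dx\\
&+R\int(U+h)F_xY\,dx+\int FJ\,dx .
\end{align*}
The first integral is at most $-0.9\|f_x\|^2$. The second is harmless by Rule 1. So is the third, by Rule 1 applied for each $\xi$ in \E{comm}. The fourth is harmless by Rule 2.

In the fifth integral, a term (\ref{J1}) contributes $\pm\int V\,\partial^jF\,\partial^i\theta\,dx$. If $i\ge1$, the factors have types (d) and (a). If $i=0$, then $j\ge1$, and they have types (b) and (c). The contribution of $J_2$ is harmless by Rule 2 with $T_2=F$. The remaining term satisfies $|\tau\rho\theta F|\le\rho^2\theta^2+\ell^2F^2$, so it is harmless by Rules 3 and 1.

Adding the three estimates and using \E{cross}, we arrive at
\begin{equation}
\tfrac12\dot N\le-c\,\cD+C\kappa^2N+\hbox{harmless terms}. \label{dN}
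\end{equation}

Next, we derive the upper bounds of the theorem. Consider $n$ solutions $Z$, and the volume ${\rm Vol}_n$ that they span in the norm $N^{1/2}$. At any instant, $d\ln{\rm Vol}_n/dt$ is the sum of $\dot N/2$ over an orthonormal basis of their span. We choose this basis to be orthogonal for $\cD$. Then \E{dN}, with $\delta$ small, gives
\[
\frac{d}{dt}\ln{\rm Vol}_n\le-c\Sigma+C\kappa^2n+C\kappa^{-1}\Omega^2 .
\]
The forms $N$ and $\cD$ are diagonal in the Fourier basis. The eigenvalues of $\cD$ relative to $N$ are $\kappa^2$ for $\phi_0$, at least $\kappa^2+q^2$ for $\theta$, and at least $\kappa^2+(q-q^3)^2$ for $y$. Now $|q-q^3|$ is at least a quarter of the distance from $q$ to $\{0,\pm1\}$, and $L\kappa\ge1$. So the $j$th smallest eigenvalue is at least $cj^2/L^2$, and the min-max principle gives $\Sigma\ge cn^3/L^2$. By Young's inequality,
\begin{equation}
\frac{d}{dt}\ln{\rm Vol}_n\le-\frac{cn^3}{L^2}+CL\kappa^3+C\kappa^{-1}\Omega^2 .
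\end{equation}

Let $\omega_n(t)$ be the largest factor by which \E{tan} expands $n$-volumes in $L^2$ during $[0,t]$. The maps $z\mapsto(0,z)$ at time $0$ and $(\phi,y)\mapsto\phi g+y$ at time $t$ are bounded, uniformly in $t$ and over $\cA$. Smooth initial data are dense. Hence
\begin{equation}
\ln\omega_n(t)\le{\rm const}+\left(CL\kappa^3-\frac{cn^3}{L^2}\right)t+\frac C\kappa\int_0^t\Omega^2dt', \label{omega}
\end{equation}
where the first constant depends on $n$, $\epsilon$, $L$, and $a$, but not on $t$ or on the trajectory.

For a state as in (II), \E{mom} and $\kappa^8=\epsilon a^4$ give
\[
\int\Omega^2d\mu\le CL\left(\frac{\epsilon a^2}{R^2\kappa^2}+R^4a^4\right)=2CL\kappa^4 .
\]
Dividing \E{omega} by $t$ and letting $t\to\infty$, we find
\begin{equation}
\lambda_1+\dots+\lambda_n\le CL\kappa^3-cn^3/L^2\qquad\hbox{for all }n. \label{sum}
\end{equation}
This implies $H(\mu)\le CL\kappa^3$ and $D(\mu)\le CL\kappa$.

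For (I) we take $a=\epsilon^{1/2}$, without any assumption on $\langle v^4\rangle$. Then $\kappa=\epsilon^{3/8}$ and $\Omega\le2\epsilon^{-1/4}s$. By \E{unif}, the long-time average of $\Omega^2$ is at most $CL\kappa^4$, uniformly on $\cA$. Therefore the right-hand side of \E{sum} also bounds
\[
\Gamma_n=\limsup_{t\to\infty}\ t^{-1}\sup_{\cA}\ln\omega_n(t).
\]
In particular, $H(\mu)\le CL\epsilon^{9/8}$ for every $\mu$. The theorem of Constantin, Foias, and Temam (Ref.~\cite{Tem}, Chap.~V) applies to a compact invariant set on which the semigroup is uniformly differentiable. It states that if $\Gamma_n<0$, then
\[
\dim_F\cA\le n\max_{j<n}\left(1+\frac{\max\{\Gamma_j,0\}}{|\Gamma_n|}\right).
\]
We choose the least $n\ge2$ with $cn^3/L^2\ge2CL\kappa^3$, the constants being those of \E{sum}. This gives $\dim_F\cA\le2n\le CL\epsilon^{3/8}$.

Finally, we prove the lower bounds. For $\epsilon^{3/4}\le a\le\epsilon^{1/2}$ and $L\ge C_0\epsilon^{1/2}a^{-2}$, we construct a steady solution with $\langle v^4\rangle\le a^4$ whose linearization has at least $cL\kappa$ eigenvalues with real part at least $c\kappa^2$. The Dirac measure at this solution then completes (II). The unstable manifold of a steady solution lies in $\cA$, so the case $a=\epsilon^{1/2}$ completes (I).

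Let $C_1$ be a large absolute constant, to be fixed below. If $a\le C_1\epsilon^{3/4}$, then $\kappa\le C\epsilon^{1/2}$, and $v=0$ suffices, since $\sigma(q)\ge\epsilon/2$ for $|q-1|\le\epsilon^{1/2}/4$.

If $a>C_1\epsilon^{3/4}$, we use a roll. Choose $q\in(2\pi/L)\mathbb Z$ between $1$ and the upper neutral wavenumber such that
\[
a^2/200\le\sigma(q)\le a^2/100 .
\]
This is possible for large $C_0$, because $|\sigma'|\le C\epsilon^{1/2}$ on that interval. Then $Q=(q-1)/\epsilon^{1/2}$ lies in $[0.49,0.51]$. We apply the Lyapunov-Schmidt reduction to odd $2\pi/q$-periodic functions, near $(\epsilon,q)=(0,1)$. After a shift in $x$, it gives a steady solution $v=\sum_jv_je^{ijqx}$ with $v_{\pm1}=A_*>0$, whose remaining part is $O(A_*^2)$ in $C^1$. The equations for $j=2$ and $j=1$ read
\[
\sigma(2q)v_2=iqA_*^2+O(A_*^4),\qquad \sigma(q)A_*=iqA_*v_2+O(A_*^5).
\]
Since $\sigma(2q)\to-36$, we have $A_*^2=[36+o(1)]\sigma(q)$ as $\epsilon\to0$. Thus $A_0=A_*/a$ satisfies $0.17\le A_0^2\le0.37$, and $\langle v^4\rangle=[6+o(1)]A_*^4\le a^4$.

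Take $K=\kappa k\in(2\pi/L)\mathbb Z$ with $1/4\le k\le1/2$. Substituting $z=e^{\lambda t+iKx}\sum_j\zeta_je^{ijqx}$ into \E{tan} gives
\[
\lambda\zeta_j=\sigma(K+jq)\zeta_j-i(K+jq)\sum_lv_{j-l}\zeta_l .
\]
For $|\lambda|\le1$ and $|j|\ge2$ we have $|\sigma(K+jq)-\lambda|\ge cj^6$. A Neumann series therefore expresses these $\zeta_j$ linearly through $\zeta_0$ and $\zeta_{\pm1}$, by an operator of norm $O(a)$ that is analytic in $\lambda$. Also, $K\le\epsilon^{3/8}$ implies
\[
\sigma(q\pm K)=-4K^2\mp8(q-1)K+O(\epsilon).
\]
In terms of $\zeta_\pm=\zeta_1\pm\zeta_{-1}$, the three remaining equations are
\begin{align*}
\lambda\zeta_0&=\sigma(K)\zeta_0-iKA_*\zeta_++O(Ka^2)(\zeta_0,\zeta_+,\zeta_-),\\
\lambda\zeta_+&=-4K^2\zeta_+-8(q-1)K\zeta_--2iKA_*\zeta_0+O(\epsilon)(\zeta_+,\zeta_-)+O(a^2)\zeta_0,\\
\lambda\zeta_-&=-4K^2\zeta_--8(q-1)K\zeta_+-2iqA_*\zeta_0+O(\epsilon)(\zeta_+,\zeta_-)+O(a^2)\zeta_0 .
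\end{align*}
Here each $O$ term is a linear form in the listed variables, with coefficients of the indicated size. We put $\lambda=\kappa^2\Lambda$, $\zeta_+=(\kappa/a)u_+$, and $\zeta_-=(a/\kappa^2)u_-$. Since $\kappa^4=\epsilon^{1/2}a^2$, the system becomes
\[
(\Lambda+k^2)\zeta_0=-ikA_0u_+,\quad
(\Lambda+4k^2)u_+=-8Qku_-,\quad
(\Lambda+4k^2)u_-=-2iA_0\zeta_0,
\]
up to a matrix that is analytic for $|\Lambda|\le2$ and has norm $O(\epsilon^{1/2}/\kappa)=O(C_1^{-1/2})$. The largest error comes from $O(\epsilon)\zeta_-$ in the second equation. Without the errors, the solvability condition is
\begin{equation}
(\Lambda+4k^2)^2(\Lambda+k^2)=16QA_0^2k^2, \label{cubic}
\end{equation}
which is the dispersion relation found formally in Refs.~\cite{MC,CM}. (For $\epsilon\ge0.25$, instability of rolls was recently proved with computer assistance \cite{KVK}.)

We have $k^4\le1/16<0.08\le QA_0^2\le0.19$. Hence \E{cubic} has a simple root in $(0,1)$, and by compactness this root is bounded away from $0$. For large $C_1$, Rouch\'e's theorem gives a zero of the exact determinant with ${\rm Re}\,\Lambda\ge c$. There are at least $cL\kappa$ admissible values of $K$. Their eigenfunctions have zero mean and disjoint Fourier supports, so they are independent. This completes the proof of the theorem.

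In summary, the dimension of the Nikolaevskii attractor is extensive near onset, and its density vanishes with the critical exponent $3/8$. It exceeds the number of unstable modes of the uniform state by a factor of order $\epsilon^{-1/8}$. Thus no reduced model with only $O(L\epsilon^{1/2})$ variables can parametrize the whole attractor. By Ruelle's inequality, which bounds the Kolmogorov-Sinai entropy of $\mu$ by $H(\mu)$ also in infinite dimensions \cite{Thi}, the entropy per unit length of every stationary state is at most $C\epsilon^{9/8}$.

Among the states with $\langle v^4\rangle^{1/4}\le\epsilon^\alpha$, where $\alpha\ge1/2$, the largest values of $D/L$ and $H/L$ in a large system are of order $\epsilon^\nu$ and $\epsilon^{3\nu}$, with
\begin{equation}
\nu=\min\left\{\frac12,\ \frac{1+4\alpha}{8}\right\}.
\end{equation}
For $\alpha>3/4$ this follows from (II) with $a=\epsilon^{3/4}$ and from the state $v=0$. The exponents $3/4$ and $1/2$ measured in Ref.~\cite{Tan05} are therefore the coordinates of the corner of this law. If the turbulent state has $\langle v^4\rangle^{1/4}=O(\epsilon^{3/4})$, then its dimension is $O(L\epsilon^{1/2})$ and its entropy is $O(L\epsilon^{3/2})$. We have not proved this amplitude law, and Refs.~\cite{Tan05,WP} measured the second moment rather than the fourth. Also, our lower bounds are realized by steady solutions, so they do not show that the entropy is positive. Statements (I) and (II) themselves are unconditional.

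\end{document}
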